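\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\ee{{\mathbb E}}
\def\MP{{\mathbb P}}
\def\SSS{{\mathbb S}}
\def\cf{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\V{\varphi}
\def\fz{\infty}
\def\ls{\lesssim}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Martingale Inequalities on Musielak--Orlicz Spaces\\
via a Good-$\lambda$ Lemma
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 60G42;
Secondary 60G46, 42B25, 46E30.
\endgraf {\it Key words and phrases.} Musielak--Orlicz space, martingale Hardy space,
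good-$\lambda$ inequality, Doob maximal operator, weight, Fej\'er operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\V$ be a Musielak--Orlicz function on a filtered probability space. In this
article, the author gives short proofs of the martingale inequalities of Xie, Weisz,
Yang and Jiao: the Doob and the Fefferman--Stein inequalities on $L^\V(\Omega)$, the
comparison of the five martingale Musielak--Orlicz Hardy spaces, and the
Burkholder--Davis--Gundy inequality. The proofs start from Doob's unweighted inequality
and use no atoms, interpolation, extrapolation or self-improvement of weights. The
condition $\SSS^-$ turns out to be unnecessary. Two of the original inequalities are
shown to be false under $\SSS^-$ and are proved under $\SSS^+$. Finally, the author
gives a counterexample to the weighted estimate claimed for the maximal Fej\'er
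operator, and proves that estimate in a smaller range.}
\end{minipage}
\end{center}

\section{Introduction}

The inequalities of Doob \cite{D53}, Burkholder and Gundy \cite{BG70} and Davis
\cite{D70} compare the basic measures of the size of a martingale. Accounts of them and
of the associated Hardy spaces are given in \cite{B73,G73,L93,W94}.

Let $(\Omega,\cf,\MP)$ be a probability space with a filtration
$\{\cf_n\}_{n\in\zz_+}$ and conditional expectations $\{\ee_n\}_{n\in\zz_+}$. For a
martingale $f=(f_n)_{n\in\zz_+}$ with $f_0=0$, put $d_nf:=f_n-f_{n-1}$ and
$$M_nf:=\max_{k\le n}|f_k|,\qquad
S_nf:=\Big(\sum_{k=1}^n|d_kf|^2\Big)^{1/2},\qquad
s_nf:=\Big(\sum_{k=1}^n\ee_{k-1}|d_kf|^2\Big)^{1/2}.$$
Their limits are denoted by $Mf$, $Sf$ and $sf$. For a function $g$, we write
$M_ng:=\max_{k\le n}|\ee_kg|$ and $Mg:=\sup_nM_ng$. Weighted estimates for these
operators go back to Izumisawa and Kazamaki \cite{IK77}, Dol\'eans-Dade and Meyer
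\cite{DM79}, and Bonami and L\'epingle \cite{BL79}.

Xie, Weisz, Yang and Jiao \cite{XWYJ} carried this theory over to Musielak--Orlicz
spaces. (All statements and theorem numbers from \cite{XWYJ} refer to its arXiv
version.) Their central result, Theorem 5.7, compares five martingale Hardy spaces.
Its proof combines three atomic characterizations, three boundedness criteria for
sublinear operators, duality, the weighted Doob inequality and the openness of the
$A_p$ classes. Their Doob and Fefferman--Stein inequalities rest on the interpolation
theorem of Liang et al.\ \cite{LHY} and, for the latter, on extrapolation.
Jiao et al.\ \cite{JWXY} later developed the atomic theory for
Musielak--Orlicz--Lorentz spaces. These inequalities are also the subject of He et al.\
\cite{HPX}, which I have not been able to consult, so some of the weakened hypotheses
below may already appear there.

In this article, we replace that machinery by one good-$\lambda$ lemma. The
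introduction of \cite{XWYJ} regards the good-$\lambda$ method as unavailable, since
the variables of $\V(x,t)$ cannot be separated. They need not be separated: at height
$2^k$ one uses the weight $\V(\cdot,2^k)$, and then one sums over $k$. A second
obstacle is that, on a general filtration, an $A_\fz$ weight may give large mass to a
set of small probability (see \cite{JCCZ} for the various $A_\fz$ conditions). We use
only that a set of conditional probability at least $1/2$ carries a fixed share of the
weight. The small constant then comes from averaging over many nearby levels.

The ingredients are classical. The good-$\lambda$ method is due to Burkholder and
Gundy \cite{BG70,B73}, and its weighted martingale form appears in \cite{BL79}.
Improving a bound $1/2$ by repetition is an idea of John and Str\"omberg \cite{S79}.
Level-by-level use of the weights $\V(\cdot,t)$ is standard in the Euclidean theory
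\cite{LHY}, and Ferguson \cite{F19} applied good-$\lambda$ inequalities to variable
Orlicz spaces under different hypotheses. Our contribution is to arrange these ideas
so that the theorems follow directly.

The remaining sections are arranged as follows.

Section \ref{s2} contains the definitions and the good-$\lambda$ lemma (Lemma
\ref{good}).

In Section \ref{s3}, we prove the Doob and the Fefferman--Stein inequalities
\cite[Theorems 3.2 and 3.12]{XWYJ} under their original hypotheses.

Section \ref{s4} treats the main theorem \cite[Theorem 5.7]{XWYJ} (Theorem \ref{main}
below). We obtain its part (iii) without the condition $\SSS^-$, and its assertion on
regular filtrations as stated. Its parts (i) and (ii) cannot be proved as printed,
because they are false (Example \ref{ex1}). We prove them with $\SSS^+$ in place of
$\SSS^-$. We then derive the Burkholder--Davis--Gundy inequalities
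\cite[Theorems 5.12 and 5.16]{XWYJ} under fewer hypotheses (Theorem \ref{bdg}). The
atomic characterizations of \cite{XWYJ} are neither used nor reproved.

In Section \ref{s5}, we show that the application to Fej\'er means,
\cite[Theorem 7.7]{XWYJ}, also fails as stated, and we prove a restricted version.

We close with our conventions. Let $\nn:=\{1,2,\ldots\}$, $\zz_+:=\nn\cup\{0\}$ and
$a':=a/(a-1)$. The notation $A\ls B$ means $A\le CB$, where $C$ does not depend on the
functions or martingales involved, and $A\sim B$ means $A\ls B\ls A$. Pointwise
relations hold almost everywhere. Conditional expectations of nonnegative functions
may be infinite.

\section{Preliminaries\label{s2}}

A \emph{Musielak--Orlicz function} is a map $\V:\Omega\times[0,\fz)\to[0,\fz)$,
measurable in $x$, such that each $\V(x,\cdot)$ is nondecreasing, vanishes at $0$ and
tends to $\V(x,\fz):=\fz$. As in \cite{XWYJ}, the weights $\V(\cdot,t)$, $t>0$, are
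positive and integrable, and $\V(\cdot,|g|)$ is understood to be measurable for
measurable $g$. Put
$$\rho(g):=\int_\Omega\V(x,|g(x)|)\,d\MP,\qquad
\|g\|_\V:=\inf\{\lambda>0:\ \rho(g/\lambda)\le1\},$$
and let $L^\V(\Omega)$ consist of all $g$ with $\|g\|_\V<\fz$. We write
$w(E):=\int_Ew\,d\MP$ and $\V(E,t):=\int_E\V(x,t)\,d\MP$.

\begin{definition}
The function $\V$ has \emph{uniformly lower} (resp., \emph{upper}) \emph{type} $p$ if
$\V(x,\theta t)\ls\theta^p\V(x,t)$ for all $x$, $t$ and all $\theta\in(0,1]$ (resp.,
$\theta\ge1$).

A weight $w$ belongs to $A_q$ with constant $K$ if, for every $n$,
$$\ee_nw\,\big[\ee_n(w^{-1/(q-1)})\big]^{q-1}\le K\quad(1<q<\fz),
\qquad \ee_nw\le Kw\quad(q=1).$$
It belongs to $\SSS^+$ if $\ee_nw\le K\ee_{n-1}w$, and to $\SSS^-$ if
$\ee_{n-1}w\le K\ee_nw$, for every $n\in\nn$. We say that $\V$ belongs to one of these
classes if all the weights $\V(\cdot,t)$ do, with a common $K$. Finally,
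$A_\fz:=\bigcup_qA_q$ and $q(\V):=\inf\{q:\ \V\in A_q\}$.
\end{definition}

Unless otherwise stated, $\V$ has uniformly lower type $p^-$ and upper type $p^+$ with
$0<p^-\le p^+<\fz$. Then $\rho(g+h)\ls\rho(g)+\rho(h)$, and $\rho(g)\ls1$ implies
$\|g\|_\V\ls1$. By scaling, each modular estimate below therefore yields the
corresponding quasi-norm estimate. Moreover,
$\sum_{2^k<u}\V(x,2^k)\sim\V(x,u)$, whence
\begin{equation}\label{layer}
\rho(g)\sim\sum_{k\in\zz}\V\big(\{|g|>2^k\},2^k\big).
\end{equation}

\begin{definition}
Let $\cM$ be the set of martingales with $f_0=0$. For $f\in\cM$ and $T\in\{M,S,s\}$,
put $\|f\|_{H^T_\V}:=\|Tf\|_\V$. A \emph{control} of $Tf$ is a nonnegative,
nondecreasing, adapted sequence $(\lambda_n)_{n\in\zz_+}$, with limit $\lambda_\fz$,
such that $T_nf\le\lambda_{n-1}$ for all $n\in\nn$. Let $\|f\|_{P_\V}$ (resp.,
$\|f\|_{Q_\V}$) be the infimum of $\|\lambda_\fz\|_\V$ over all controls of $Mf$
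(resp., $Sf$). The five \emph{martingale Musielak--Orlicz Hardy spaces} consist of the
$f\in\cM$ for which the respective quasi-norm is finite.
\end{definition}

The filtration is \emph{regular} if, for some constant $R$, all nonnegative martingales
satisfy $f_n\le Rf_{n-1}$. In that case,
\begin{equation}\label{reg}
h\le R\,\ee_{n-1}h\qquad\text{for every $\cf_n$ measurable }h\ge0.
\end{equation}

We take for granted Doob's inequality $\|Mg\|_{L^a}\le a'\|g\|_{L^a}$, $1<a<\fz$.
Together with orthogonality, it gives $\|Sf\|_{L^2}=\|sf\|_{L^2}\le\|Mf\|_{L^2}
\le2\|Sf\|_{L^2}$ for $f\in\cM$, and hence
\begin{equation}\label{L2}
\ee(Tf)^2\le4\,\ee(Uf)^2,\qquad\forall\,T,U\in\{M,S,s\}.
\end{equation}
The following well-known estimate is all that we need about $A_\fz$ weights.

\begin{lemma}\label{weak}
If $w\in A_q$ with constant $K$, then, for any $g\ge0$ and $t>0$,
$$w(\{Mg\ge t\})\le Kt^{-q}\int_\Omega g^qw\,d\MP.$$
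\end{lemma}

\begin{proof}
By the H\"older inequality (or directly, if $q=1$),
$(\ee_ng)^q\,\ee_nw\le K\ee_n(g^qw)$. Let $0<v<t$, and let $F_n\in\cf_n$ be the set on
which $n$ is the first index with $\ee_ng>v$. Integration over $F_n$ gives
$v^qw(F_n)\le K\int_{F_n}g^qw\,d\MP$. Sum over $n$ and let $v\uparrow t$.
\end{proof}

By an \emph{increasing process} we mean an adapted sequence
$0=X_{-1}\le X_0\le X_1\le\cdots$, with limit $X_\fz$. The hypothesis of the next lemma
involves no weight.

\begin{lemma}\label{good}
Let $\V\in A_\fz$. Suppose that an increasing process $(X_n)$ and a measurable function
$Y\ge0$ satisfy
\begin{equation}\label{half}
\MP\big(X_\fz>X_{n-1}+u,\ Y\le u\ \big|\ \cf_n\big)\le\frac12,
\qquad\forall\,n\in\zz_+,\ \forall\,u>0.
\end{equation}
Then $\rho(X_\fz)\ls\rho(Y)$.
\end{lemma}

\begin{proof}
Let $\V\in A_q$ with constant $K$, and put $L:=2^qK$. Fix $t>0$ and $w:=\V(\cdot,t)$.
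For $u,v>0$, let
$$G:=\{v<X_\fz\le v+u\}\cup\{Y>u\}.$$
The sets $F_n:=\{X_{n-1}\le v<X_n\}\in\cf_n$ cover $\{X_\fz>v\}$, and $F_n\setminus G$
lies in the event in \eqref{half}. So $\ee_n\one_G\ge1/2$ on $F_n$. Thus
$\{X_\fz>v\}\subset\{M\one_G\ge1/2\}$, and Lemma \ref{weak} gives
$$w(\{X_\fz>v\})\le L\,w(\{v<X_\fz\le v+u\})+L\,w(\{Y>u\}).$$
Take $m\in\nn$ and $u:=t/m$, and average over $v=t,\,t+u,\ldots,\,t+(m-1)u$. The
intervals $(v,v+u]$ are disjoint, so
\begin{equation}\label{gl}
w(\{X_\fz>2t\})\le\frac Lm\,w(\{X_\fz>t\})+L\,w(\{mY>t\}).
\end{equation}
Let $C_0$ satisfy $\V(x,2t)\le C_0\V(x,t)$ for all $x$ and $t$, and fix $m\ge2C_0L$.
With $a_k:=\V(\{X_\fz>2^k\},2^k)$, the case $t=2^k$ of \eqref{gl} yields
$$a_{k+1}\le\tfrac12a_k+C_0L\,\V(\{mY>2^k\},2^k).$$
Sum this over $k\le N$. Since $\sum_{k\le N}a_k\ls\V(\Omega,2^N)<\fz$, the first term
on the right can be absorbed, and \eqref{layer} gives
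$\sum_{k\le N}a_k\ls\rho(mY)\ls\rho(Y)$. Let $N\to\fz$ and use \eqref{layer} again.
\end{proof}

\section{The Doob maximal operator\label{s3}}

Throughout this section, $\V\in A_\fz$ and
\begin{equation}\label{idx}
q(\V)<p^-\le p^+<\fz.
\end{equation}

\begin{theorem}\label{doob}
For any $f\in L^\V(\Omega)$, we have $\rho(Mf)\ls\rho(f)$. In particular, $M$ is bounded
on $L^\V(\Omega)$.
\end{theorem}

\begin{proof}
We may assume that $f\ge0$. Choose $q\in(q(\V),p^-)$. Since
$Mf\le t+M(f\one_{\{f>t\}})$, it follows from \eqref{layer}, Lemma \ref{weak} and the
lower type of $\V$ that
\begin{align*}
\rho(Mf)&\ls\sum_{k\in\zz}\V\big(\{Mf>2^{k+1}\},2^k\big)
\ls\int_\Omega\sum_{2^k<f(x)}\Big[\frac{f(x)}{2^k}\Big]^q\V(x,2^k)\,d\MP\\
&\ls\int_\Omega\V(x,f(x))\sum_{2^k<f(x)}\Big[\frac{2^k}{f(x)}\Big]^{p^--q}\,d\MP
\ls\rho(f).\qedhere
\end{align*}
\end{proof}

This is Wiener's truncation argument, summed over levels as in \cite{LHY}. Applying the
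theorem to $\V(x,t^{1/a})$, which has lower type $p^-/a$, we also obtain
\begin{equation}\label{doob-a}
\rho\big([M(|f|^a)]^{1/a}\big)\ls\rho(f),\qquad 1\le a<p^-/q(\V).
\end{equation}

\begin{theorem}\label{fs}
Let $r\in(1,\fz)$. For any sequence $\{f_j\}_{j\in\nn}$ of measurable functions,
$$\Big\|\Big[\sum_j(Mf_j)^r\Big]^{1/r}\Big\|_\V
\ls\Big\|\Big(\sum_j|f_j|^r\Big)^{1/r}\Big\|_\V.$$
\end{theorem}

\begin{proof}
We may assume that $f_j\ge0$ and that $F:=(\sum_jf_j^r)^{1/r}$ is finite. Fix
$1<a<\min\{r,p^-/q(\V)\}$, and put $g_j:=f_j^{r/a}F^{1-r/a}$ (zero where $F=0$). Then
$\sum_jg_j^a=F^a$ and $f_j=g_j^{a/r}F^{1-a/r}$. Let
$$X_n:=\Big[\sum_j(M_ng_j)^a\Big]^{1/a}\quad\text{and}\quad Y:=2a'[M(F^a)]^{1/a}.$$
By the H\"older inequality, $Mf_j\le(Mg_j)^{a/r}(MF)^{1-a/r}$ and $MF\le Y$. Hence
\begin{equation}\label{fs1}
\Big[\sum_j(Mf_j)^r\Big]^{1/r}\le X_\fz^{a/r}Y^{1-a/r}\le X_\fz+Y.
\end{equation}
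Now $X_\fz\le X_{n-1}+Z_n$, where $Z_n^a:=\sum_j\sup_{k\ge n}(\ee_kg_j)^a$. Doob's
inequality, applied to $\one_Eg_j$ for all $E\in\cf_n$, gives
$\ee_n(Z_n^a)\le(a')^a\ee_n(F^a)\le(Y/2)^a$. The event in \eqref{half} is therefore
contained in $\{Z_n>u\}\cap\{\ee_n(Z_n^a)\le(u/2)^a\}$. By the Chebyshev inequality,
its conditional probability is at most $2^{-a}$. Lemma \ref{good} and \eqref{doob-a}
yield $\rho(X_\fz)\ls\rho(Y)\ls\rho(F)$, and \eqref{fs1} concludes the argument.
\end{proof}

\begin{remark}
The weak type and the Stein inequalities \cite[Theorems 3.3 and 3.14]{XWYJ} follow at
once, because $t\one_{\{Mf>t\}}\le Mf$ and $|\ee_jf_j|\le Mf_j$.
\end{remark}

\section{Martingale inequalities\label{s4}}

\begin{theorem}\label{main}
Let $\V\in A_\fz$ have uniformly lower type $p^-$ and upper type $p^+$, where
$0<p^-\le p^+<\fz$, and let $f\in\cM$.
\begin{enumerate}
\item[\rm(i)] We have $\|f\|_{H^M_\V}\le\|f\|_{P_\V}$,
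$\|f\|_{H^S_\V}\le\|f\|_{Q_\V}$ and
$$\|f\|_{H^M_\V}+\|f\|_{H^S_\V}+\|f\|_{H^s_\V}\ls\|f\|_{P_\V}\sim\|f\|_{Q_\V}.$$
\item[\rm(ii)] If $\V\in\SSS^+$ and $p^+<2$, then
$\|f\|_{H^M_\V}+\|f\|_{H^S_\V}\ls\|f\|_{H^s_\V}$.
\item[\rm(iii)] If the filtration is regular, then the five quasi-norms are equivalent.
\end{enumerate}
\end{theorem}

One lemma handles all the pairs of operators.

\begin{lemma}\label{pair}
Let $\V\in A_\fz$, $T,U\in\{M,S,s\}$ and $f\in\cM$. If $(\lambda_n)$ is a control of
$Uf$, and $J\ge0$ satisfies $T_nf\le T_{n-1}f+J$ for all $n\in\nn$, then
$\rho(Tf)\ls\rho(\lambda_\fz+J)$.
\end{lemma}

\begin{proof}
We verify \eqref{half} for $X_n:=T_nf$ and $Y:=7(\lambda_\fz+J)$. Fix $n$ and $u$. Let
$\tau:=\inf\{k:\ \lambda_k>u/7\}$ and $g_k:=f_{k\wedge\tau}-f_{k\wedge\tau\wedge n}$.
Since $U_kf\le u/7$ for $k\le\tau$, we have $Ug\le2u/7$. Applying \eqref{L2} to
$\one_Eg\in\cM$ for all $E\in\cf_n$, we get $\ee_n(Tg)^2\le16(u/7)^2$. On $\{Y\le u\}$,
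we have $\tau=\fz$ and $J\le u/7$, so that
$$Tf\le T_nf+Tg\le X_{n-1}+u/7+Tg.$$
Thus the event in \eqref{half} lies in $\{Tg>6u/7\}$, whose conditional probability is
at most $16/36<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The first two inequalities are immediate from the definitions. Let $U\in\{M,S\}$,
and let $(\lambda_n)$ be a control of $Uf$. Then $|d_nf|\le2\lambda_{n-1}$, and hence
$\ee_{n-1}|d_nf|^2\le4\lambda_{n-1}^2$. So, for each $T\in\{M,S,s\}$,
$$T_nf\le T_{n-1}f+2\lambda_{n-1}.$$
Lemma \ref{pair} with $J:=2\lambda_\fz$ gives $\|Tf\|_\V\ls\|\lambda_\fz\|_\V$. The last
display also shows that $(T_nf+2\lambda_n)_n$ is a control of $Tf$, and its limit has
quasi-norm $\ls\|\lambda_\fz\|_\V$. Taking the infimum over $(\lambda_n)$ proves all of
(i).

(ii) Fix $t>0$ and $w:=\V(\cdot,t)$. The set $E_n:=\{s_nf\le t\}$ belongs to
$\cf_{n-1}$, so $\SSS^+$ implies that
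$$\int_{E_n}|d_nf|^2w\,d\MP=\int_{E_n}|d_nf|^2\,\ee_nw\,d\MP
\le K\int_{E_n}|d_nf|^2\,\ee_{n-1}w\,d\MP
=K\int_{E_n}\big(\ee_{n-1}|d_nf|^2\big)w\,d\MP.$$
We have $\sum_n\one_{E_n}\ee_{n-1}|d_nf|^2\le\min\{sf,t\}^2$, and
$(Sf)^2=\sum_n\one_{E_n}|d_nf|^2$ on $\{sf\le t\}$. By the Chebyshev inequality,
$$w(\{Sf>t\})\le w(\{sf>t\})+\frac K{t^2}\int_\Omega\min\{sf,t\}^2w\,d\MP
\ls\int_\Omega\min\{sf/t,1\}^2\,\V(x,t)\,d\MP.$$
Because $0<p^-\le p^+<2$, we have $\sum_k\min\{u/2^k,1\}^2\V(x,2^k)\ls\V(x,u)$.
Summation over $t=2^k$ thus gives $\rho(Sf)\ls\rho(sf)$. Lemma \ref{pair} with $T=M$,
$U=s$, $\lambda_n=s_{n+1}f$ and $J=Sf$ then gives $\rho(Mf)\ls\rho(sf+Sf)\ls\rho(sf)$.

(iii) For $U\in\{M,S\}$, let $h_k:=\one_{\{Uf>2^k\}}$ and
$$\lambda_n:=\sup\{2^{k+1}:\ k\in\zz,\ M_nh_k\ge1/R\}\qquad(\sup\emptyset:=0).$$
By \eqref{reg}, $\one_{\{U_nf>2^k\}}\le R\,\ee_{n-1}h_k$. So $U_nf>2^k$ implies
$\lambda_{n-1}\ge2^{k+1}$, and hence $(\lambda_n)$ is a control of $Uf$. Since $h_k$
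decreases in $k$, we have $\{\lambda_\fz>2^k\}\subset\{Mh_k\ge1/R\}$. Lemma \ref{weak}
gives
$$\V(\{\lambda_\fz>2^k\},2^k)\ls\V(\{Uf>2^k\},2^k),$$
and so $\rho(\lambda_\fz)\ls\rho(Uf)$ by \eqref{layer}. This shows that
$\|f\|_{P_\V}\ls\|f\|_{H^M_\V}$ and $\|f\|_{Q_\V}\ls\|f\|_{H^S_\V}$. Finally,
\eqref{reg} gives $Sf\le R^{1/2}sf$. These three estimates and (i) prove (iii).
\end{proof}

In \cite[Theorem 5.7(i) and (ii)]{XWYJ}, the two inequalities of Theorem
\ref{main}(ii) are stated for $\V\in A_\fz\cap\SSS^-$. Both fail under that hypothesis.

\begin{example}\label{ex1}
Let $\Omega=(0,1)$ with Lebesgue measure, let $\cf_0$ be trivial, and let $\cf_n=\cf$
for $n\in\nn$. Put $\V(x,t):=x^{-3/4}t$, so that $p^-=p^+=1$. The weight $x^{-3/4}$ is at
least $1$ and has mean $4$, so $\V\in A_1\cap\SSS^-$. For $0<\varepsilon<1/2$, let
$f_0:=0$ and $f_n:=\one_{(0,\varepsilon)}-\varepsilon$ for $n\in\nn$. Then
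$sf\le\varepsilon^{1/2}$, whereas $Mf=Sf\ge1/2$ on $(0,\varepsilon)$. Hence
$$\|f\|_{H^s_\V}\le4\varepsilon^{1/2}\quad\text{and}\quad
\|f\|_{H^M_\V}=\|f\|_{H^S_\V}\ge2\varepsilon^{1/4}.$$
Now let $\varepsilon\to0$.
\end{example}

We turn to the Burkholder--Davis--Gundy inequality. Let
$\V^*(x,t):=\sup_{u>0}[ut-\V(x,u)]$ be the complementary function. In the next theorem
and lemma, we assume only the types that are explicitly named.

\begin{theorem}\label{bdg}
Let $\V$ have uniformly lower type $1$, and assume one of the following:
\begin{enumerate}
\item[\rm(a)] $M$ is bounded on $L^{\V^*}(\Omega)$;
\item[\rm(b)] $\V\in A_1$, and $\V$ has some finite uniformly upper type.
\end{enumerate}
Then $\|f\|_{H^M_\V}\sim\|f\|_{H^S_\V}$ for any $f\in\cM$.
\end{theorem}

We use a Musielak--Orlicz form of the Garsia--Neveu lemma (see \cite{G73}).

\begin{lemma}\label{garsia}
Let $\V$ be as in Theorem \ref{bdg}. If a finite-valued increasing process $(X_n)$ and
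a function $Y\ge0$ satisfy $\ee_n(X_\fz-X_{n-1})\le\ee_nY$ for all $n\in\zz_+$, then
$\|X_\fz\|_\V\ls\|Y\|_\V$.
\end{lemma}

\begin{proof}
By homogeneity, it suffices to show that $\kappa:=\rho(X_\fz)>1$ implies
$1\ls\|Y\|_\V$. Replacing $X_n$ by $\min\{X_n,N\}$ with $N$ large, we may assume that
$X_\fz$ is bounded and $\kappa<\fz$. For integrable $h_n\ge0$, put
$G_n:=\max_{k\le n}\ee_kh_k$ and $G_{-1}:=0$. Summation by parts gives
\begin{equation}\label{parts}
\ee\sum_nh_n(X_n-X_{n-1})\le\ee\sum_nG_n(X_n-X_{n-1})
=\sum_k\ee\big[(G_k-G_{k-1})(X_\fz-X_{k-1})\big]\le\ee(YG_\fz).
\end{equation}
Let $\psi(x,t):=\V(x,t)/t$ and $\psi(x,0):=0$. Lower type $1$ provides $c\ge1$ such
that $\psi(x,u)\le c\,\psi(x,t)$ whenever $u\le t$. Put $h:=\psi(\cdot,X_\fz)$.

In case (a), note that $uh/c-\V(\cdot,u)$ is nonpositive for $u\ge X_\fz$, and is at
most $\V(\cdot,X_\fz)$ for $u<X_\fz$. Thus $\V^*(\cdot,h/c)\le\V(\cdot,X_\fz)$, and the
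convexity of $\V^*$ gives $\|h\|_{\V^*}\le c\kappa$. By \eqref{parts} with $h_n:=h$ and
the Young inequality,
$$\kappa=\ee(hX_\fz)\le\ee(Y\,Mh)\le2\|Y\|_\V\|Mh\|_{\V^*}\ls\kappa\|Y\|_\V.$$

In case (b), take $h_n:=\psi(\cdot,X_n)$. On $\{2^k<X_n\le2^{k+1}\}\in\cf_n$, we have
$h_n\sim2^{-k}\V(\cdot,2^k)$, so $A_1$ gives $\ee_nh_n\ls h_n\ls h$. The terms with
$X_n>X_\fz/2$ alone show that $\V(\cdot,X_\fz)\ls\sum_nh_n(X_n-X_{n-1})$. Use
\eqref{parts}, and then split according to whether $Y\le\varepsilon X_\fz$. This gives,
with $C$ independent of $\varepsilon>0$,
$$\kappa\le C\,\ee(Yh)\le C\varepsilon\big[\kappa+c\,\rho(Y/\varepsilon)\big].$$
The choice $\varepsilon:=1/[C(1+c)]$ yields $\rho(Y/\varepsilon)\ge\kappa>1$, and so
$\|Y\|_\V\ge\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdg}]
Let $T,U\in\{M,S\}$. The classical inequality of Davis \cite{D70} states that
\begin{equation}\label{davis}
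\ee(Tf)\ls\ee(Uf),\qquad\forall\,f\in\cM.
\end{equation}
Let $g_k:=f_k-f_{k\wedge n}$. Then $Tf-T_{n-1}f\le|d_nf|+Tg$ (with $d_0f:=0$), and both
$|d_nf|$ and $Ug$ are at most $2Uf$. Applying \eqref{davis} to $\one_Eg$ for all
$E\in\cf_n$, we get $\ee_n(Tf-T_{n-1}f)\ls\ee_n(Uf)$. Lemma \ref{garsia} now gives
$\|Tf\|_\V\ls\|Uf\|_\V$.

For completeness, we deduce \eqref{davis} from Lemma \ref{pair} by Davis's
decomposition. Let $D_n:=\max_{k\le n}|d_kf|$ and
$e_n:=d_nf\,\one_{\{|d_nf|>2D_{n-1}\}}$, so that $|e_n|\le2(D_n-D_{n-1})$. Write
$f=b+z$ with $d_nz:=e_n-\ee_{n-1}e_n$. Then
$$\ee\sum_n|d_nz|\le4\ee D_\fz\le8\ee(Uf)\quad\text{and}\quad|d_nb|\le4D_{n-1}.$$
Lemma \ref{pair} for $b$, with $\V(x,t)=t$, $\lambda_n=U_nb+4D_n$ and $J=4D_\fz$, gives
$\ee(Tb)\ls\ee(Ub+D_\fz)$. Since $Tz$ and $Uz$ are at most $\sum_n|d_nz|$,
\eqref{davis} follows.
\end{proof}

\begin{remark}
Case (a) contains \cite[Theorem 5.12]{XWYJ}, which also requires
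$\V\in A_\fz\cap\SSS^-$ and $1<p^-\le p^+<\fz$. Case (b) contains
\cite[Theorem 5.16]{XWYJ}, where $\V(x,t)=w(x)\Phi(t)$. With
$X_n=\sum_{k\le n}\ee_kg_k$, Lemma \ref{garsia} also gives the dual Doob inequality.
The estimate $\ee(h\,Tf)\ls\ee(Mh\,Uf)$, which underlies case (a), is known; see
Os\k{e}kowski \cite{O17} and Wollgast and Zorin-Kranich \cite{WZ}.
\end{remark}

\section{The maximal Fej\'er operator\label{s5}}

Let $\Omega=[0,1)$ with Lebesgue measure and the dyadic filtration. Let
$\{W_k\}_{k\in\zz_+}$ be the Walsh--Paley system and $\dot+$ the dyadic addition. Put
$$\sigma_nf:=\sum_{k<n}\Big(1-\frac kn\Big)\widehat f(k)W_k
\quad\text{and}\quad\sigma_*f:=\sup_{n\in\nn}|\sigma_nf|.$$
Theorem 7.7 of \cite{XWYJ} asserts that $\sigma_*$ maps $H^M_\V$ boundedly into $L^\V$
if $\V\in A_\fz$ and, for some $r\in(1/2,\min\{1,p^-\}]$, $M$ is bounded on the space
of the function complementary to $\V(x,t^{1/r})$. Theorem 7.9 there is the case
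$\V=w(x)t^p$ with $w\in A_{2p}$. The next example contradicts both statements.

\begin{example}
Let $\V(x,t):=x^4t^3$, and note that $x^4\in A_6$. For $r=6/11$, the complementary
function in question is a multiple of $x^{-8/9}t^{11/9}$. Since $x^{-8/9}\in A_1$,
Theorem \ref{doob} shows that the hypothesis on $M$ holds. For $m\in\nn$, let
$$f:=\sum_{k=2^m}^{2^{m+1}-1}W_k=2^mW_{2^m}\one_{[0,2^{-m})}.$$
Then $Mf=|f|$ and $\|f\|_{H^M_\V}^3=2^{-2m}/5$. On $[1/2,1/2+2^{-m})$, we have
$W_j=(-1)^j$ for $j<2^m$, and therefore
$$|\sigma_{2^{m+1}}f|=\sum_{j<2^m}(-1)^j\Big(\frac12-\frac j{2^{m+1}}\Big)=\frac14.$$
Hence $\|\sigma_*f\|_\V^3\ge2^{-m-10}$, and $\sigma_*$ is unbounded.
\end{example}

The following restricted statement is true. We make no claim outside its range, and
the example does not affect the unweighted case \cite[Theorem 7.10]{XWYJ}.

\begin{theorem}
If $\V\in A_\fz$ satisfies \eqref{idx}, then $\|\sigma_*f\|_\V\ls\|f\|_{H^M_\V}$ for any
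$f\in\cM$.
\end{theorem}

\begin{proof}
Let $2^{N-1}\le n<2^N$ and $\Delta_i:=2^i\one_{[0,2^{-i})}$. Then
$\sigma_nf(x)=\int_0^1f_N(y)K_n(x\dot+y)\,dy$, where, by \cite[Theorem 1.16]{SWS}, the
Fej\'er kernel satisfies
$$|K_n(y)|\le\sum_{j=0}^{N-1}2^{j-N}\sum_{i=j}^{N-1}
\big[\Delta_i(y)+\Delta_i(y\dot+2^{-j-1})\big].$$
Fix $1<a<p^-/q(\V)$ and put $H:=[M((Mf)^a)]^{1/a}$. Each of the two terms in brackets
contributes the mean of $|f_N|$ over an interval of length $2^{-i}$, which lies inside
the dyadic interval of length $2^{-j}$ containing $x$. By the H\"older inequality, such
a mean is at most $2^{(i-j)/a}H(x)$. Thus
$|\sigma_nf|\ls\sum_{j<N}2^{(j-N)(1-1/a)}H\ls H$, and \eqref{doob-a} applies.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BL79} A. Bonami and D. L\'epingle, Fonction maximale et variation quadratique
des martingales en pr\'esence d'un poids, in: S\'eminaire de Probabilit\'es XIII,
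Lecture Notes in Math. 721, Springer, 1979, 294--306.

\bibitem{B73} D. L. Burkholder, Distribution function inequalities for martingales,
Ann. Probab. 1 (1973), 19--42.

\bibitem{BG70} D. L. Burkholder and R. F. Gundy, Extrapolation and interpolation of
quasi-linear operators on martingales, Acta Math. 124 (1970), 249--304.

\bibitem{D70} B. Davis, On the integrability of the martingale square function, Israel
J. Math. 8 (1970), 187--190.

\bibitem{DM79} C. Dol\'eans-Dade and P.-A. Meyer, In\'egalit\'es de normes avec poids,
in: S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979,
313--331.

\bibitem{D53} J. L. Doob, Stochastic Processes, Wiley, 1953.

\bibitem{F19} T. Ferguson, Good lambda inequalities and variable Orlicz Hardy spaces,
arXiv:1909.09679.

\bibitem{G73} A. M. Garsia, Martingale Inequalities: Seminar Notes on Recent Progress,
Benjamin, 1973.

\bibitem{HPX} L. He, L. Peng and G. Xie, Martingale inequalities on Musielak--Orlicz
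Hardy spaces, Math. Nachr. 296 (2023).

\bibitem{IK77} M. Izumisawa and N. Kazamaki, Weighted norm inequalities for
martingales, T\^ohoku Math. J. 29 (1977), 115--124.

\bibitem{JWXY} Y. Jiao, F. Weisz, G. Xie and D. Yang, Martingale
Musielak--Orlicz--Lorentz Hardy spaces with applications to dyadic Fourier analysis,
J. Geom. Anal. 31 (2021), doi:10.1007/s12220-021-00671-8.

\bibitem{JCCZ} J. Ju, W. Chen, J. Cui and C. Zhang, Characterizations of $A_\infty$
weights in martingale spaces, arXiv:2301.05857.

\bibitem{LHY} Y. Liang, J. Huang and D. Yang, New real-variable characterizations of
Musielak--Orlicz Hardy spaces, J. Math. Anal. Appl. 395 (2012), 413--428.

\bibitem{L93} R. Long, Martingale Spaces and Inequalities, Peking University Press and
Vieweg, 1993.

\bibitem{O17} A. Os\k{e}kowski, A Fefferman--Stein inequality for the martingale square
and maximal functions, Statist. Probab. Lett. 129 (2017), 81--85.

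\bibitem{SWS} F. Schipp, W. R. Wade, P. Simon and J. P\'al, Walsh Series: An
Introduction to Dyadic Harmonic Analysis, Adam Hilger, 1990.

\bibitem{S79} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality
of Hardy spaces, Indiana Univ. Math. J. 28 (1979), 511--544.

\bibitem{W94} F. Weisz, Martingale Hardy Spaces and Their Applications in Fourier
Analysis, Lecture Notes in Math. 1568, Springer, 1994.

\bibitem{WZ} D. Wollgast and P. Zorin-Kranich, Weighted Davis inequalities for
martingale square functions, arXiv:2106.11279.

\bibitem{XWYJ} G. Xie, F. Weisz, D. Yang and Y. Jiao, New martingale inequalities and
applications to Fourier analysis, arXiv:1810.05007.

\end{thebibliography}

\end{document}
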